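# Velocity jump and limiting width distribution of a driven interface between two absorbing states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze rigorously the interface between two absorbing regions in a generalized Domany–Kinzel automaton with a symmetry-breaking field $h$. For every $h$, the trailing front either does not follow the leading front or has exactly its velocity. For strong fields its velocity is discontinuous. At maximal field we determine the law of the interface width as the directed percolation transition is approached. The mean width is $v\xi_\parallel[\ln(v\xi_\parallel/\xi_\perp)+\gamma+o(1)]$, where $v$ is the drift velocity and $\gamma$ is Euler's constant. The fluctuations are Gumbel, and their time dependence is given by the logarithm of a shot-noise process. We also obtain the function that rounds the velocity jump at finite times. No scaling hypothesis is used.

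---

In one dimension, models with two equivalent absorbing states undergo a directed Ising (DI) transition, and a field favoring one state turns it into a directed percolation (DP) transition [1–3]. The field also drives the interface between the preferred (P) and unpreferred (U) regions. Kwon, Hwang, and Park [4] simulated this interface. They found that the velocity $v_U$ of the leading front is regular at criticality, whereas the velocity $v_P$ of the trailing front jumps. In the absorbing phase the stationary width fitted

$$R_s\sim|\Delta|^{-\nu_\parallel}\,\big|\ln|\Delta|\big|,\qquad \Delta=p-p_c. \tag{1}$$

Equation (1) is due to Chen, Park, and den Nijs [5], who studied bond DP next to a moving active wall. They treated the clusters as independent needles with an assumed scaling form for their survival probability. This gave the logarithm and a double-exponential distribution. We know of no proof of the jump or of Eq. (1).

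At *fixed* $p<p_c$, surviving clusters are known to reach a quasistationary state [6,7] and to form a Poisson process [8]. Equation (1), however, concerns times that exceed the relaxation time only by a logarithmic factor. It therefore requires estimates that are uniform as $p\to p_c$. Estimates of this kind have been obtained for the unoriented planar random-cluster model [9].

In this paper we prove the jump and determine the limiting law of the width, including its amplitude and time dependence. The amplitude differs from the one implied by the needle approximation.

The model is Hinrichsen's automaton [2], with a field acting on the nucleation of absorbing sites. Each site $(x,t)$ with $x+t$ even is in state P, U, or A (active). Given its parents $(x\pm1,t-1)$, in either order, its state has the following probabilities, where $0<p<1$ and $0\le h\le1$.

| parents | P | A | U |
|---|---|---|---|
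| PP | $1$ | $0$ | $0$ |
| PA | $1-p$ | $p$ | $0$ |
| PU | $0$ | $1$ | $0$ |
| AA | $(1-p)^2(1+h)/2$ | $p(2-p)$ | $(1-p)^2(1-h)/2$ |
| AU | $0$ | $p$ | $1-p$ |
| UU | $0$ | $0$ | $1$ |

We start with P on $x\le0$ and U on $x>0$. The P-front $\ell_t$ is the leftmost non-P site, the U-front $r_t$ is the rightmost non-U site, and the width is $R_t=r_t-\ell_t\ge-2$.

The rule is monotone for the order P $<$ A $<$ U, and we realize it monotonically with one uniform variable per site. Restarting from a sharp interface at either front, the subadditive ergodic theorem [10] gives, almost surely,

$$r_t/t\to v_U,\qquad \ell_t/t\to v_P=\sup_t\,\mathbb E(\ell_t-2)/t\le v_U. \tag{2}$$

We use some standard facts about bond DP [11], whose threshold satisfies $p_c>p_0:=0.6$. For $B\subset2\mathbb Z$, let $B_t$ be the set reached at time $t$ by open paths from $B\times\{0\}$. Put $\theta_t(B)=\mathbb P(B_t\ne\emptyset)$ and $\theta_t=\theta_t(\{0\})$.

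For $p<p_c$, the relaxation time $\xi=\xi_\parallel$, defined by $1/\xi=-\lim t^{-1}\ln\theta_t$, is finite and diverges at $p_c$. Supermultiplicativity gives $\theta_t\le e^{-t/\xi}$. For $p\ge p_c$, the cluster of a half-line spreads at a speed $\alpha(p)$, which is continuous and vanishes at $p_c$. The probability of exceeding any larger speed decays exponentially in time.

We also use the FKG and BK inequalities [12]. Positive constants $c,C$ may change from line to line. Except in the proof of part (a) below, they do not depend on $p$.

We first consider the velocities.

**Theorem 1.**

(a) *For all $p$ and $h$, either $v_P\le0$ or $v_P=v_U$.*

(b) *For $h=1$, we have $v_P=v_U\ge2p-1$ if $p<p_c$, and $v_P=-\alpha(p)$ if $p\ge p_c$. The velocity $v_U$ is continuous at $p_c$.*

(c) *There are $h_0<1$ and $c>0$ with the following property. For each $h\ge h_0$ there is $p^*\in(p_0,p_c]$ such that $v_P=v_U\ge c$ for $p_0\le p<p^*$, while $v_P\le0$ at $p^*$.*

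*Proof of (a).* Suppose $v_P>0$. By Eq. (2), for some $n$ the sequence $\ell_{kn}$ dominates a random walk with bounded steps and positive drift. Hence, for some $\delta>0$,

$$\mathbb P(\ell_t\le\delta t-k)\le Ce^{-c(t+k)},\qquad t,k\ge0.$$

Consider a long P interval centered at the origin, with U outside. Its two fronts do not interact while they stay outside the cone $|x|\le2+\delta t$. With probability at least $1/2$ they stay outside forever. Otherwise, the time of first entry has an exponential tail. By monotonicity, other surroundings only enlarge the P region.

Any non-U site creates such an interval around itself in a fixed number $n_0$ of steps, with probability at least $c$. It suffices that all nearby updates take their lowest value. A *trial* at a non-U site succeeds if this happens and the fronts then avoid the cone.

Let $\sigma_y$ be the first time at which $r_t=y$, so that $\sigma_y/y\to1/v_U$. Make a trial at $(y,\sigma_y)$, and after each failure make a new one at the next record of $r_t$. The trials use fresh variables, and $r_t$ increases by at most one per step. So a success occurs in $[y,y+k]$, except with probability $Ce^{-ck}$.

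Take $y=x-k$, with $k$ a large multiple of $\ln x$. By Borel–Cantelli, every large $x$ is in state P at all times after $\sigma_x+n_0+k/\delta$. Since $\ell_t\to\infty$, we get $t\le\sigma_{\ell_t}+O(\ln\ell_t)$, and so $v_P\ge v_U$.

*Proof of (b).* At $h=1$ the U region is always the half-line $x>r_t$, and the automaton can be built from DP bonds. The front steps left if its site is active and the right bond of that site is closed. Otherwise it steps right. It therefore dominates a random walk of drift $2p-1$. The non-P sites are exactly those reached by open paths, possibly of length zero, from

$$\mathcal W=\{(x,s):\ s\ge0,\ x>r_{s-1}\},\qquad r_{-1}:=0 .$$

A path can leave $\mathcal W$ only from a front site $(r_s,s)$, and the bonds after time $s$ are independent of $r_s$. If $R_t\ge2u$, some front site at least $u$ steps old has descendants at time $t$. For $p<p_c$ this gives

$$\mathbb P(R_t\ge2u)\le\sum_{n\ge u}\theta_n\le(1+\xi)e^{-u/\xi}, \tag{3}$$

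so $v_P=v_U$. For $p\ge p_c$, the set $\mathcal W$ contains the initial half-line and lies to the right of $\min_s r_s>-\infty$. The quoted spreading estimates then give $v_P=-\alpha(p)$.

We next show that, for $p$ near $p_c$ and *any* initial arrangement of P and A on $x\le0$,

$$|\mathbb Er_n-v_Un|\le C,\qquad \mathbb P(|r_n-v_Un|\ge y)\le Ce^{-cy^2/n}. \tag{4}$$

Run two arrangements with the same bonds. While their fronts agree, discrepancies spread only along open paths. The fronts can separate only if a discrepancy reaches them.

With probability at least $c(K)$, the bond $(0,0)\to(1,1)$ is open and all bonds into $[-K,-1]\times\{1\}$ are closed. All discrepancies are then in $x<-K$. Near $p_c$ they spread more slowly than $2p_0-1$. So for a fixed large $K$ they never reach the front, with probability at least $1/2$.

If the fronts do separate, they differ by 2. We then shift one copy and try again. The number of separations is dominated by a geometric variable, so $\mathbb Er_n$ varies by at most $C$ between arrangements.

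Thus $\mathbb Er_n$ is additive in $n$ up to a bounded error, which gives the first bound in Eq. (4). The Doob martingale of $r_n$ has bounded increments, and Azuma's inequality gives the second. Also, $v_U$ is a uniform limit of the polynomials $\mathbb Er_n/n$, so it is continuous.

*Proof of (c).* At $h=1$, a non-U interval develops no holes, and each of its ends advances with probability at least $p$. For $p\ge p_0$, the interval $[-n,n]$ therefore covers $[-3n,3n]$ at time $20n$ with probability tending to one as $n\to\infty$. This holds even if it starts as A surrounded by U, which is the worst case.

This event depends on a finite box, so its probability remains high for $h$ near 1. The standard comparison with finitely dependent oriented percolation [13] gives $v_U\ge c$ for $p\ge p_0$ and $h\ge h_0$.

By Eq. (2), $v_P$ is lower semicontinuous in $(p,h)$, and it is nondecreasing in $h$. By (b), the closed set $\{p\ge p_0:v_P\le0\}$ contains $p_c$, and it excludes $p_0$ when $h$ is near 1. Let $p^*$ be its minimum and apply (a). ∎

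We now turn to the width, with $h=1$ and $p<p_c$. Seen from $r_t$, the configuration is a countable Markov chain. Every state can pass in one step to the state whose only active site is the front. With Eq. (3), this shows that $R_t$ has a limiting law and that $R_s=\lim_t\mathbb ER_t$ exists.

We normalize the transverse correlation length by

$$\frac1{\xi_\perp}=\lim_{L\to\infty}\ \lim_{t\to\infty,\ t\text{ even}}\frac{e^{t/\xi}\,\theta_t([0,L])}{L},$$

and write

$$v=v_U,\qquad \Lambda=\ln\frac{v\xi}{\xi_\perp},\qquad Z_t=\exp\Big(\Lambda-\frac{R_t}{v\xi}\Big).$$

**Theorem 2.** *Let $p\uparrow p_c$, and let $t=t(p)$ satisfy $\mu_p:=e^{\Lambda-t/\xi}\to\mu\in[0,\infty)$. Then the finite-dimensional distributions of $s\mapsto Z_{t+\lfloor s\xi\rfloor}$ converge to those of*

$$Z(s)=\mu e^{-s}+\sum_{\tau_i\le s}Y_i\,e^{-(s-\tau_i)}. \tag{5}$$

*Here the $\tau_i$ form a unit-rate Poisson process on $\mathbb R$, and the $Y_i$ are independent unit exponentials. All moments of $\ln Z_t$ converge, and $c\ln\xi\le\Lambda\le C\ln\xi$.*

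The stationary state corresponds to $\mu=0$, where $Z(0)$ is a unit exponential. Thus $R/(v\xi)-\Lambda$ tends to the Gumbel law, and

$$R_s=v\xi_\parallel\Big[\ln\frac{v\xi_\parallel}{\xi_\perp}+\gamma+o(1)\Big],\qquad \operatorname{Var}R=\Big[\frac{\pi^2}6+o(1)\Big]v^2\xi_\parallel^2. \tag{6}$$

The proof also covers the wall of Ref. [5], for which $r_t=t$.

If the DP exponents exist, Eq. (6) becomes Eq. (1), with

$$\frac{R_s}{v\xi_\parallel\,|\ln|\Delta||}\to\nu_\parallel-\nu_\perp\approx0.637 .$$

Equation (9) of Ref. [5] gives $\nu_\parallel-\nu_\perp-\beta\approx0.36$ for this ratio. The difference arises because that calculation assigns the survival probability of a single seed to a whole cell of width $\xi_\perp$.

The proof of Theorem 2 rests on a uniform estimate for bond DP.

**Proposition.** *For $p<p_c$ close to $p_c$, even $t$, and $L\ge0$,*

$$e^{t/\xi}\theta_t([0,L])=\frac L{\xi_\perp}+O(1)+O\big((1+L/\xi_\perp)^2e^{-ct/\xi}\big), \tag{7}$$

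*with constants independent of $p$. Moreover $c\le\xi_\perp\le C\xi^{1-c}$, and $\xi_\perp$ is within constant factors of the exponential decay length for the transverse extent of a cluster.*

*Proof.* All times in this proof are even, and $T=2\lceil\xi\rceil$.

*Step 1: a correlation box.* Let $V(m,n)$ and $H(m,n)$ be the probabilities that $[0,m]\times[0,n]$ is crossed vertically and from left to right. Noninteger sides are rounded up. We use two results of Duminil-Copin, Tassion, and Teixeira [14].

First, their Theorem 2.1 gives $\varepsilon\in(0,1)$ and an increasing homeomorphism $g$ of $[0,1]$ such that, for all $p,m,n$,

$$\min\{V(m,3n),H(3m,n)\}\ge g\big(\min\{V(m,\tfrac45\varepsilon n),H(\tfrac45m,\varepsilon n)\}\big).$$

Second, at $p_c$ there are widths $w_n\le Cn^{1-c}$ with $H(w_n,3n)\le1-c$ (their Theorems 1.2 and 1.3 and Sec. 4).

For a large even $m$, let $n_t$ be the mean number of blocks $[jm,(j+1)m]$ that meet $[0,m]_t$. Since $\theta_{kt}\le n_t^k$ for all $k$, we have $n_t\ge e^{-t/\xi}$. Fix an even $T'$ between $\frac45\varepsilon T$ and $\varepsilon T$, and put

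$$a=\max\{V(m,\tfrac45\varepsilon T),\ H(\tfrac45(m+2),\varepsilon T)\}.$$

Consider a path of duration $T'$ from $[0,m]$. If its horizontal range is at most $0.9m$, it crosses vertically one of a bounded number of copies of the first box. Otherwise it crosses sideways one of a bounded number of copies of the second. So $\theta_{T'}([0,m])\le Ca$.

Reaching block $j$ requires crossing $|j|-1$ strips with disjoint bonds, which has probability at most $a^{|j|-1}$. If $a\le\frac12$, then $e^{-3}\le n_{T'}\le Ca$. Hence $a\ge c_0$ for a constant $c_0\le\frac12$.

Let $w$ be the largest even $m$ with $H(\frac45m,\varepsilon T)\ge c_0$. It diverges with $T$. Maximality forces $V(w,\frac45\varepsilon T)\ge c_0$, and therefore

$$V(w,3T)\ge c,\qquad H(3w,T)\ge c,\qquad H(w,T')\le\tfrac12. \tag{8}$$

The second bound remains true when $p$ is raised to $p_c$. Cutting that box into strips of width $w_T$ gives $w\le C\xi^{1-c}$.

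From now on the blocks are $I^j=[jw,(j+1)w]$, with $I=I^0$. Let $N(B)$ count the blocks meeting $B$, so that $n_t=\mathbb EN(I_t)$. Let $D_t$ be the least integer $d$ such that the cluster of $I$ stays in $(-dw,(d+1)w)$ up to time $t$. By the third bound in Eq. (8), its advances in successive slabs of height $T'$ are dominated by independent geometric variables. Thus

$$\mathbb Ee^{cD_t}\le Ce^{Ct/\xi},\qquad N(I_t)\le2D_t+1. \tag{9}$$

*Step 2: gluing.* A *ladder* around $I$ consists of two rails and six rungs. The rails are vertical crossings of $[-w,0]\times[0,3T]$ and $[w,2w]\times[0,3T]$. The rungs are sideways crossings, in both directions, of $[-w,2w]\times[iT,(i+1)T]$ for $i=0,1,2$. By FKG a ladder has probability at least $c$.

Let $F^j$ be the set reached at time $3T$ from $I^j\times\{2T\}$. If there is a ladder around $I^j$, then

$$B_T\cap I^j\ne\emptyset\quad\Longrightarrow\quad B_{3T}\supset F^j. \tag{10}$$

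Indeed, the incoming path either meets a rail, or stays between the rails and meets a bottom rung that leads to a rail. The middle rungs then connect it to both rails by time $2T$. An outgoing path either meets a rail, or stays between the rails and meets a top rung that comes from a rail.

Put $G_t(j)=\mathbb P(I_t\cap I^j\ne\emptyset)$. For $t\ge T$, joining $k$ such connections by ladders gives

$$(cG_t(j))^k\le\theta_{kt}(I)\le(w+1)e^{-kt/\xi}.$$

Letting $k\to\infty$ gives $G_t(j)\le Ce^{-t/\xi}$, which is trivial for $t<T$. Using Eq. (9) for $|j|>C(1+t/\xi)$, we obtain

$$n_t\le C(1+t/\xi)e^{-t/\xi}. \tag{11}$$

The clusters of $I$ and $I^j$ use disjoint bonds as long as each stays on its own side of their midpoint. Bounding the contrary event by Eq. (9) and Hölder's inequality gives

$$\mathbb E[N(I_t)N(I^j_t)]\le n_t^2+Ce^{Ct/\xi-c|j|}. \tag{12}$$

*Step 3: an eigenfunction.* In analogy with the eigenmeasures of Ref. [7], define for finite $B$

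$$\phi(B)=\lim_{q\uparrow e^{1/\xi}}\frac{\sum_tq^t\theta_t(B)}{\sum_tq^t\theta_t(I)}.$$

The ratio is at most $N(B)$, so all these limits exist along one sequence of $q$. The denominator diverges, because $\theta_t(I)\ge n_t/(2t+3)\ge e^{-t/\xi}/(2t+3)$. The Markov property then gives

$$\mathbb E\phi(B_t)=e^{-t/\xi}\phi(B). \tag{13}$$

The function $\phi$ is increasing, subadditive, translation invariant, and positive on nonempty sets. It satisfies $\phi(I)=1$ and $\phi\le N$.

The same limit for the event that both $B$ and $B'$ survive is $\phi(B,B')=\phi(B)+\phi(B')-\phi(B\cup B')$. It also obeys Eq. (13), and it is at most $N(B)N(B')$. Apply Eqs. (11) and (12) with $t$ close to a small multiple of $|j|\xi$. This gives

$$\phi(I,I^j)\le Ce^{-c|j|}. \tag{14}$$

Let $\pi_j=\mathbb P(B_T\cap I^j\neq\emptyset)$. Let $\mathcal E_j$ be the event that $B_T$ meets $I^j$ and there is a ladder around $I^j$. Restrict the indices to a residue class modulo $K$ on which $\sum\pi_j\ge\mathbb EN(B_T)/K$. By Eq. (10) and Bonferroni's inequality,

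$$\phi(B_{3T})\ge\sum_j1_{\mathcal E_j}\phi(F^j)-\sum_{i<j}1_{\{B_T\cap I^i\ne\emptyset\}}\phi(F^i,F^j).$$

Take expectations, using FKG in the first sum. In the second, use Eq. (14) and the independence of disjoint time intervals. The result is at least $e^{-T/\xi}(c-Ce^{-cK})\sum\pi_j$. For a fixed large $K$ we conclude that

$$\phi(B)\ge c\,\mathbb EN(B_T). \tag{15}$$

*Step 4: uniform mixing.* Consider the Markov kernels

$$Q_t(B,B')=e^{t/\xi}\,\mathbb P(B_t=B')\,\phi(B')/\phi(B)$$

on nonempty finite sets, taken modulo translation by $w$. Put $\Psi=N^2/\phi$, so that $\Psi\ge N\ge1$. Summing Eq. (12) over pairs of blocks gives

$$\mathbb EN(B_s)^2\le n_s^2N(B)^2+Ce^{Cs/\xi}N(B).$$

Apply this over a time $T$ and then over a time $s$, and use Eq. (15). We get $Q_{T+s}\Psi\le Ce^{s/\xi}n_s^2\,\Psi+Ce^{Cs/\xi}$. By Eq. (11), there are a fixed multiple $S$ of $T$ and a constant $M$ such that

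$$Q_{kS}\Psi\le\tfrac12\Psi+M\quad(k\ge1),\qquad Q_t\Psi\le C\Psi\quad(t\ge0). \tag{16}$$

Now suppose $\Psi(B),\Psi(B')\le8M$. Both sets then have $N\le8M$ and $\phi\ge1/(8M)$. We have $\sum_j\pi_j\ge\mathbb E\phi(B_T)\ge c$. By Eq. (9), a bounded number of terms carry half of this sum, so some $\pi_j\ge c$.

Translate each set so that this $j$ is 0, and evolve both with the same bonds. Equations (10) and (13) and FKG give

$$\mathbb E\phi(B_t\cap B'_t)\ge ce^{-t/\xi},\qquad t\ge3T.$$

Suppose $B_t$ and $B'_t$ are nonempty and different, say $y\in B'_t\setminus B_t$. A path from $B'$ to $y$ is then disjoint from every path starting in $B$. By BK this event has probability at most $\theta_t(B)\theta_t(B')\le Cn_t^2$.

Equation (16) gives $\mathbb E\phi(B_t)^2\le\mathbb EN(B_t)^2\le Ce^{-t/\xi}$. By Cauchy–Schwarz, the event therefore contributes at most $Ce^{-t/2\xi}n_t$ to the last display. For $t=kS$ with a fixed large $k$, it follows that

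$$\mathbb E[\phi(B_t);\,B_t=B'_t]\ge ce^{-t/\xi}.$$

Hence $Q_{kS}(B,\cdot)$ and $Q_{kS}(B',\cdot)$ share a mass of at least some constant $c_1>0$.

We finish with the Harris argument in the form of Hairer and Mattingly [15]. For distinct states put $\Sigma=\Psi(B)+\Psi(B')$ and $d=2+\zeta\Sigma$, where $\zeta=c_1/(2M)$. For equal states put $d=0$. After one maximally coupled step of $Q_{kS}$, the mean of $d$ is at most $2+\frac34\zeta\Sigma$ if $\Sigma\ge8M$, and at most $2-c_1+\frac12\zeta\Sigma$ otherwise. So it contracts by a constant factor.

Apply this to $f=1/\phi\le\Psi$, for which $Q_tf(B)=e^{t/\xi}\theta_t(B)/\phi(B)$. Together with Eq. (16), the contraction shows that $Q_tf$ converges to a constant $\kappa$, and that

$$|e^{t/\xi}\theta_t(B)-\kappa\phi(B)|\le CN(B)^2e^{-ct/\xi}. \tag{17}$$

Since $1/\Psi\le f\le\Psi$, Eq. (16) and Jensen's inequality give $c\le\kappa\le C$.

By Eq. (14), $\phi([0,kw])$ is additive in $k$ up to a bounded error, so it equals $\lambda k+O(1)$ with $\lambda\le1$. Bonferroni's inequality applied to every $K$th block gives $\lambda\ge c$. This proves Eq. (7), with $\xi_\perp=w/(\kappa\lambda)$ comparable to $w$.

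It remains to consider the probability that the cluster of $I$ ever reaches distance $kw$. By Eqs. (9) and (11) it is at most $Ce^{-ck}$. Two rails and a rung give $G_T(2)\ge c$, so by gluing it is at least $c^k$. ∎

*Proof of Theorem 2.* The bounds on $\Lambda$ follow from the Proposition. Put $t_*=2\lceil10\xi\ln\xi\rceil$.

We may assume $t\le3t_*$. Otherwise, move the origin to the front site at time $t-2t_*$. By the sum in Eq. (3), front sites up to that time have no descendants at the observation times, except with probability $O(\xi^{-19})$. Equation (4) applies whatever the configuration at the new origin, and $\mu=0$ in both frames.

Set $b=w\lceil\ln^2\xi\rceil$ and $L=w\lceil\ln^3\xi\rceil$, so that $L=o(\xi)$. By Eqs. (4) and (9), the following hold up to time $4t_*$, except with probability smaller than any power of $1/\xi$:

- $|r_s-vs|\le\xi^{2/3}$ for every $s$.
- Every open path starting in $|x|\le10t_*$ has horizontal range less than $b$.

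We call this the good event. On it, $\ell_s\ge-o(\xi)$.

Take observation times $t_i=t+\lfloor s_i\xi\rfloor$ and positions $0\le x_i\le v(t_i-\xi\Lambda/2)$. Put $z_i=\exp[\Lambda-(t_i-x_i/v)/\xi]$.

Divide space into cells $J_k=[kL,(k+1)L]$, and let $J_k^+$ be $J_k$ widened by $b$ on each side. There are deterministic even times $a_k^\pm=kL/v+o(\xi)$ with two properties on the good event. The cell $J_k$ lies in $\mathcal W$ at time $a_k^-$, provided $a_k^-\ge0$. The cell $J_k^+$ avoids $\mathcal W$ from time $a_k^+$ on. Consequently:

- If $J_k$ contains a non-P site at time $t_i$, then the cluster of $J_k^+\times\{a_k^+\}$ survives until $t_i$.
- If an open path runs inside $J_k$ from time $a_k^-\ge0$ to $t_i$, then $J_k$ contains a non-P site at time $t_i$.

These two percolation events do not involve the front. The second occurs whenever the central interval of length $L-2b$ survives and the good event holds.

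For $-o(\xi)\le kL\le x_i$, the durations lie between $\xi\Lambda/3$ and $4t_*$. Also, $L/\xi_\perp$ is of order $\ln^3\xi$. Equation (7), extended to odd durations by monotonicity, shows that both events have probability

$$(1+o(1))\frac L{\xi_\perp}e^{-(t_i-kL/v)/\xi}=o(1),$$

uniformly in $k$ and $x_i$.

For each cell, only the earliest $t_i$ at which it is required to be entirely P matters. Events of the first kind are positively correlated by FKG, which bounds $\mathbb P(\ell_{t_i}>x_i\text{ for all }i)$ from below by a product. Events of the second kind are independent for different cells, which gives the matching upper bound. Cells within $o(\xi)$ of 0 or of an $x_i$ contribute $o(\max_i z_i)$ to the exponent. Thus

$$\mathbb P(\ell_{t_i}>x_i\ \forall i)=\exp\Big[-\int_0^\infty\frac{dx}{\xi_\perp}\max_{i:\,x_i\ge x}e^{-(t_i-x/v)/\xi}+o(\max_i z_i)\Big]+O(\xi^{-19}), \tag{18}$$

where an empty maximum is zero.

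On the good event, $\ln Z_{t_i}=\Lambda-(t_i-\ell_{t_i}/v)/\xi+o(1)$. The substitution $u=\mu_pe^{x/v\xi}$ therefore gives

$$\mathbb P(Z_{t_i}>z_i\ \forall i)\to\exp\Big[-\int_\mu^\infty du\max_{i:\,u\le z_ie^{s_i}}e^{-s_i}\Big].$$

To identify this law, take Poisson points $(u,\tau)$ in $(\mu,\infty)\times\mathbb R$ with intensity $e^{-\tau}du\,d\tau$. Let $u(s)$ be the least $u$ among the points with $\tau>s$. The limit above is the law of $e^{-s}u(s)$.

The current minimal point expires at rate one. If it expires at time $\tau$, then $u(s)$ increases by an independent exponential of mean $e^\tau$. Since $u(-\infty)=\mu$, this is Eq. (5).

For the moments, take a single time in Eq. (18). On the good event $Z_t\ge\mu_p/2$. We obtain, for $0<z\le\frac12e^{\Lambda/2}$,

$$\mathbb P(Z_t\le z)\le Cz+O(\xi^{-19}),\qquad \mathbb P(Z_t>z)\le Ce^{-z/2}+O(\xi^{-19}).$$

Moreover $\ln Z_t\le\Lambda+1$ always, and Eq. (3) gives $\mathbb P(\ln Z_t\le-y)\le C\xi e^{-vy/2}$. The $O(\xi^{-19})$ terms are thus needed only for $|\ln Z_t|\le C\ln\xi$, where they are negligible. Every moment of $\ln Z_t$ is bounded, so every moment converges. ∎

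Finally, Theorem 2 describes how the velocity jump develops in time. At $t=\lfloor\xi(\Lambda+s)\rfloor$ we have $\mu=e^{-s}$ and

$$\ell_t=v\xi\ln(Z_t/\mu_p)+r_t-vt .$$

Since $Z(0)-\mu$ is a unit exponential, Eq. (4) gives

$$\frac{\mathbb E\ell_t}{v\xi}\to X(s)=\int_0^\infty e^{-y}\ln(1+ye^s)\,dy,\qquad X'(s)=\int_0^\infty\frac{y\,e^{-y}}{y+e^{-s}}\,dy. \tag{19}$$

The coarse-grained velocity $vX'(s)$ rises from 0 to $v_U$. The rise has a duration of order $\xi_\parallel$, but it begins only near the time $\xi_\parallel\Lambda\gg\xi_\parallel$. It cannot be described by a scaling function of $t/\xi_\parallel$ alone.

In summary, we have proved the velocity jump of a driven interface for strong symmetry-breaking fields. At maximal field we have derived the shading logarithm with its amplitude and constant term, the limiting width process, and the finite-time rounding of the jump.

Some questions remain open. For weak fields we have only the alternative in Theorem 1(a). For $h<1$ we have not identified $p^*$ with the bulk transition or established the width law. We expect Eqs. (5), (6), and (19) to hold for all $h>0$ and for the two models of Ref. [4], but this rests on universality and is not proved here.

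---

[1] H. Park and H. Park, Physica A **221**, 97 (1995).

[2] H. Hinrichsen, Phys. Rev. E **55**, 219 (1997); cond-mat/9608065.

[3] G. Ódor and N. Menyhárd, arXiv:0804.3009; S.-C. Park and H. Park, arXiv:0807.3450.

[4] S. Kwon, W. Hwang, and H. Park, Phys. Rev. E **59**, 4949 (1999); cond-mat/9811042.

[5] C.-C. Chen, H. Park, and M. den Nijs, Phys. Rev. E **60**, 2496 (1999); cond-mat/9904417.

[6] P. A. Ferrari, H. Kesten, and S. Martínez, Ann. Appl. Probab. **6**, 577 (1996); E. Andjel, F. Ezanno, P. Groisman, and L. T. Rolla, Electron. J. Probab. **20**, no. 32 (2015).

[7] A. Sturm and J. M. Swart, *Subcritical contact processes seen from a typical infected site*, arXiv:1110.4777.

[8] A. Deshayes and L. T. Rolla, Stochastic Process. Appl. **127**, 2630 (2017).

[9] L. D'Alimonte and I. Manolescu, *Near-critical Ornstein–Zernike theory for the planar random-cluster model*, arXiv:2510.13648.

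[10] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chap. VI.

[11] R. Durrett, Ann. Probab. **12**, 999 (1984).

[12] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Chap. 2.

[13] R. Durrett, *Ten Lectures on Particle Systems*, Lecture Notes in Math. **1608** (Springer, 1995), Sec. 4.

[14] H. Duminil-Copin, V. Tassion, and A. Teixeira, Probab. Theory Relat. Fields **171**, 685 (2018); arXiv:1610.10018, whose numbering we use.

[15] M. Hairer and J. C. Mattingly, Progr. Probab. **63**, 109 (2011); arXiv:0810.2777.
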